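\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Relative entropy, modular flow and bulk reconstruction in holographic codes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement wedge reconstruction and the identification of bulk and boundary modular flows rest on the JLMS relation, which is obtained by differentiating the FLM formula for the entanglement entropy. When this formula holds only up to an error $\epsilon$, existing derivations control the JLMS relation on the whole code subspace only if the eigenvalues of the reference state are bounded below, which limits the dimension. We remove this limitation. We prove that every code state, after a suitable admixture of weight $\lambda$, obeys the JLMS relation in operator norm with an error of order $(\epsilon/\lambda)\log(\lambda/\epsilon)$, whatever the dimension of the code. For the same state, the bulk and boundary modular flows agree in operator norm up to an error of order $(1+|t|)\sqrt{\epsilon/\lambda}$, with no assumption on the entanglement spectrum. The FLM formula alone also gives a reconstruction of the entanglement wedge with error $20\sqrt\epsilon$. Examples show that the admixture cannot be avoided, that the first bound is optimal up to logarithms, and that the growth in modular time is optimal. We also show that the usual assumption of an approximate JLMS relation for all pairs of states is satisfied only by exact codes.
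\end{abstract}

\tableofcontents

\section{Introduction}

Our understanding of how a boundary region $A$ encodes the bulk in the AdS/CFT correspondence follows a short chain of arguments. It begins with the Ryu-Takayanagi formula \cite{RT} and its quantum correction by Faulkner, Lewkowycz and Maldacena (FLM) \cite{FLM}. These express the entropy of $A$ as an area term plus the entropy of the entanglement wedge $a$. By varying the state, Jafferis, Lewkowycz, Maldacena and Suh (JLMS) \cite{JLMS} related the two modular Hamiltonians and equated the two relative entropies. Dong, Harlow and Wall \cite{DHW} then used quantum error correction \cite{ADH} to prove that operators in $a$ can be represented on $A$. Finally, the equality of the modular flows leads to formulas for these representations \cite{JLMS,FL}. This chain is the central subject of the review by Kibe, Mandayam and Mukhopadhyay \cite{KMM}.

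At finite Newton's constant $G$ each link is approximate. Cotler et al.\ \cite{Cotler} showed that the twirled Petz map \cite{Junge} reconstructs the wedge with a small error, provided that the bulk and boundary relative entropies are close for all pairs of code states. Chen, Penington and Salton \cite{CPS} dispensed with the twirl at the cost of a factor of the code dimension. The weak link is the passage from FLM to JLMS, because a small function need not have a small derivative. Indeed, Kudler-Flam and Rath \cite{KFR} found that the JLMS relation can be violated by an arbitrarily large amount when the reference state has small eigenvalues, even though the entanglement wedge is sharply defined.

The closest earlier work is that of Dong, Marolf and Rath \cite{DMR,DMR2}, who bound the error of the JLMS relation in terms of that of the FLM formula. Their operator-norm bounds require the reference state to be \emph{log-stable}, which means in particular that its eigenvalues in each sector of the code are bounded below. The sectors are accordingly taken to contain $O(G^0)$ states. For larger sectors they bound expectation values in test states that are suitably aligned with the reference state. To pass to modular flow, they use in addition an approximately flat entanglement spectrum. In a different setting, Faulkner and Li \cite{FLi} proved strong convergence of the modular flows in the large $N$ limit.

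Here we show that the FLM formula is by itself sufficient, with errors that do not depend on any dimension and that are uniform over the whole code. The price is an arbitrarily chosen small admixture in the reference state, and some such price is unavoidable. The idea is as follows. A test state can spoil the JLMS relation only by probing directions in which the reference state has very little weight. We can cure this by mixing the worst test state into the reference state. Doing so changes the modular Hamiltonians, and hence changes which test state is the worst. A fixed point theorem shows that there is a self-consistent choice.

The paper is organized in the following way. In section \ref{sec:setup}, we explain why the JLMS relation cannot be assumed for all states, and state the main theorem. In section \ref{sec:jlms}, we bound the error of this relation on a restricted class of test states and give the fixed point argument. In section \ref{sec:recon}, we reconstruct the entanglement wedge and find an exact code close to the given one. In section \ref{sec:flow}, we use this code to compare the modular flows and complete the proof. In section \ref{sec:sharp}, we give two examples which limit further improvements. We conclude in section \ref{sec:discussion} with the scope of the result and some open questions.

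\section{The FLM formula and the JLMS relation in approximate codes}\label{sec:setup}

\subsection{Preliminaries}

As in \cite{DHW,Harlow,Cotler}, we impose cutoffs so that all Hilbert spaces are finite dimensional. The code space, of dimension $d$, and its encoding isometry are
\begin{equation}
\cC=\bigoplus_\alpha \cH_{a_\alpha}\otimes\cH_{\bar a_\alpha},\qquad V:\cC\to\cH_A\otimes\cH_{\bar A}.
\end{equation}
The operators in the wedge $a$ form the algebra $\cM=\bigoplus_\alpha\mathcal B(\cH_{a_\alpha})\otimes 1$, and those in $\bar a$ form its commutant $\cM'$.

For a state $\rho$ on $\cC$, the boundary state is $\rho_A=\cN(\rho)=\Tr_{\bar A}V\rho V^\dagger$. The bulk state $\rho_a=\bigoplus_\alpha\rho_{a,\alpha}$ is obtained by keeping the blocks diagonal in $\alpha$ and tracing out each $\cH_{\bar a_\alpha}$. Bulk entropies are computed on $\bigoplus_\alpha\cH_{a_\alpha}$, while $\log\rho_a$ and $\rho_a^{it}$ are regarded as elements of $\cM$. Every definition and argument has a counterpart for $\bar A$, which we mark with a bar.

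We write $S(\rho|\sigma)=\Tr\rho(\log\rho-\log\sigma)$ for the relative entropy, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. Imaginary powers of a positive operator act as the identity on its kernel. Let $\tau=1/d$ be the maximally mixed code state. We discard the kernels of $\tau_A$ and $\tau_{\bar A}$, which no code state reaches. All reduced states of a full-rank code state are then invertible.

Our only assumption is the following. We say that the code \emph{obeys the FLM formula with error $\epsilon>0$} if there are Hermitian operators $L,\bar L$ on $\cC$ such that the functions
\begin{equation}\label{eq:flm}
f(\rho)=S(\rho_A)-S(\rho_a)-\Tr\rho L,\qquad
\bar f(\rho)=S(\rho_{\bar A})-S(\rho_{\bar a})-\Tr\rho\bar L
\end{equation}
satisfy $|f(\rho)|\le\epsilon$ and $|\bar f(\rho)|\le\epsilon$ for all states $\rho$ on $\cC$. In holography, $L=\bar L$ is the area operator divided by $4G$. We will not need it to be central.\footnote{In an approximate code, the area term need not be given by a central operator; see \cite{Cao,Witten}.}

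For a full-rank state $\sigma$ with modular Hamiltonians $H_A=-\log\sigma_A$ and $H_a=-\log\sigma_a$, the error in the JLMS relation is the operator
\begin{equation}
X(\sigma)=V^\dagger H_AV-L-H_a .
\end{equation}
It is the gradient of $f$: the derivative of $f$ at $\sigma$ in a traceless direction $\xi$ is $\Tr\,\xi X(\sigma)$. The definitions also give
\begin{equation}\label{eq:id}
S(\rho_A|\sigma_A)-S(\rho_a|\sigma_a)=\Tr\rho X(\sigma)-f(\rho),
\end{equation}
and in particular $\Tr\,\sigma X(\sigma)=f(\sigma)$.

\subsection{Why the JLMS relation cannot be assumed for all states}

The approximate reconstruction theorem of \cite{Cotler} assumes that the left hand side of Eq.~\eqref{eq:id} is small for all $\rho$ and $\sigma$. The mechanism of small eigenvalues found in \cite{KFR} shows that no inexact code meets this assumption.

\begin{proposition}\label{prop:rigid}
Suppose that there is a finite constant $c$ such that $S(\rho_a|\sigma_a)\le S(\rho_A|\sigma_A)+c$ for all $\rho$ and all full-rank $\sigma$. Then for every $O\in\cM$ there is an operator $O_A$ on $\cH_A$ with $O_AV=VO$ exactly.
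\end{proposition}

\begin{proof}
By linearity it suffices to treat a projection $P\in\cM$ with $P\neq0,1$. Let $\Pi$ project onto the kernel of $\cN(1-P)$, so that $\Pi V(1-P)=0$. Take $\sigma\propto1-P+xP$ with $0<x\le1$. Since
\[
\cN(1-P+xP)\ge\tfrac12\cN(1-P)+\tfrac x2\,\cN(1),
\]
we have $\sigma_A\ge b(1-\Pi+x\Pi)$ for some $b>0$ independent of $x$. Let $\rho$ be supported in $P$. As $x\to0$, operator monotonicity of the logarithm gives
\[
S(\rho_A|\sigma_A)\le\Tr(\rho_A\Pi)\log(1/x)+O(1),
\]
whereas $S(\rho_a|\sigma_a)=\log(1/x)+O(1)$. The hypothesis forces $\Tr\rho_A\Pi=1$. Hence $\Pi VP=VP$, and so $\Pi V=VP$.
\end{proof}

A theory of approximate reconstruction must therefore identify the reference states for which the JLMS relation holds. Our main result is that there is one near every state.

\subsection{The main theorem}

\begin{theorem}[Bulk reconstruction from the FLM formula]\label{thm:main}
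Suppose that the code obeys the FLM formula with error $\epsilon$.
\begin{itemize}
\item[(i)] There is a twirled Petz map $\cR$ such that, for every $O\in\cM$, the boundary operator $O_A=\cR^\dagger(O)$ satisfies
\begin{equation}
\|O_AV-VO\|\le20\sqrt\epsilon\,\|O\| .
\end{equation}
\end{itemize}
Furthermore, there are contractions $V_t:\cC\to\cH_A\otimes\cH_{\bar A}$, $t\in\mathbb R$, depending only on the code, with the following property. For every state $\sigma_0$ and every $\lambda$ with $14\epsilon\le\lambda\le1$, there is a state $\sigma_*$ such that
\begin{equation}
\sigma=(1-\lambda)\sigma_0+\lambda\sigma_*
\end{equation}
has full rank and satisfies (ii) and (iii), together with their counterparts for $\bar A$.
\begin{itemize}
\item[(ii)] With $\eta=\dfrac{30\epsilon}{\lambda}\Big\lceil\log_2\dfrac{\lambda}{7\epsilon}\Big\rceil$, we have
\begin{equation}
\|V^\dagger H_AV-L-H_a\|\le\eta,\qquad
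\big|S(\rho_A|\sigma_A)-S(\rho_a|\sigma_a)\big|\le\eta\quad\text{for all }\rho .
\end{equation}
\item[(iii)] With $\Lambda(t)=C(1+|t|)\sqrt{\epsilon/\lambda}$ and $C$ a numerical constant, we have for all real $t$
\begin{align}
\|\sigma_A^{it}V-V_t\,\sigma_a^{it}\|&\le\Lambda(t),\label{eq:one}\\
\|\sigma_A^{it}\sigma_{\bar A}^{-it}V-V\sigma_a^{it}\sigma_{\bar a}^{-it}\|&\le2\Lambda(t).\label{eq:two}
\end{align}
\end{itemize}
\end{theorem}

The proof gives $C=2700$, which we have not tried to optimize. For instance, the choice $\lambda=\sqrt\epsilon$ makes both the change of the state and the JLMS error vanish as $\epsilon\to0$, and the flows then agree for $|t|\ll\epsilon^{-1/4}$. This holds however fast $d$ grows.

Part (i) is close to the results of \cite{Cotler,HP}. It is stated here with only the FLM formula as input, and we need it as a step in the proof. The main content is in parts (ii) and (iii). Eq.~\eqref{eq:one} is an exponentiated JLMS relation in which the state-independent map $V_t$ takes the place of the flow generated by the area. Eq.~\eqref{eq:two} says that the full boundary modular flow nearly preserves the code subspace and acts on it as the bulk modular flow.

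\section{From entropies to modular Hamiltonians}\label{sec:jlms}

\subsection{Test states dominated by the reference state}

We first bound $X(\sigma)$ on states $\rho\le K\sigma$. This condition plays the role of the relative log-stability of \cite{DMR}. The entropy is analytic along the line through $\sigma$ and $\rho$, with bounds that depend only on $K$, so the smallness of $f$ passes to its derivative with only a logarithmic loss.

\begin{lemma}\label{lem:local}
Let $\sigma$ be a full-rank state and let $\rho\le K\sigma$ be a state, where $K\epsilon\le1/2$. Then
\begin{equation}
|\Tr\rho X(\sigma)|\le\epsilon+4K\epsilon\,\Big\lceil\log_2\frac1{K\epsilon}\Big\rceil .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\rho-\sigma$. Since $K\ge1$, we have $-K\sigma\le\xi\le K\sigma$, and $\sigma+s\xi$ is a state for $|s|\le1/(2K)$. Define $g(s)=f(\sigma+s\xi)$. Then $|g|\le\epsilon$ on this interval, and $g'(0)=\Tr\rho X(\sigma)-f(\sigma)$.

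To bound the Taylor coefficients of $g$, put $Z_r=(\sigma_A+r)^{-1/2}\xi_A(\sigma_A+r)^{-1/2}$ for $r\ge0$, so that $\|Z_r\|\le K$. The integral representation of the logarithm gives
\begin{equation}\label{eq:second}
\frac{d^2}{ds^2}S(\sigma_A+s\xi_A)=-\int_0^\infty dr\,\Tr\big[Z_r^2(1+sZ_r)^{-2}\big].
\end{equation}
The map $T(\cdot)=\int_0^\infty dr\,(\sigma_A+r)^{-1}(\cdot)(\sigma_A+r)^{-1}$ is positive and self-adjoint, and $T(\sigma_A)=1$. Hence $T(\rho_A)\le K$ and
\[
\int_0^\infty dr\,\Tr Z_r^2=\Tr\,\xi_AT(\xi_A)=\Tr\rho_AT(\rho_A)-1\le K .
\]
We expand Eq.~\eqref{eq:second} for $|s|<1/K$ and integrate twice. For $k\ge2$, the coefficient of $s^k$ in $S(\sigma_A+s\xi_A)$ has modulus
\[
\frac1k\Big|\int_0^\infty dr\,\Tr Z_r^k\Big|\le\frac{K^{k-1}}k .
\]
The same bound holds for $S(\sigma_a+s\xi_a)$, and the area term is linear in $s$. So the coefficient of $s^k$ in $g$ has modulus at most $K^{k-1}$ for $k\ge2$.

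Let $p$ be the Taylor polynomial of $g$ of degree $n=\lceil\log_2(1/K\epsilon)\rceil\ge1$. For $|s|\le1/(2K)$,
\[
|g(s)-p(s)|\le\frac1K\sum_{k>n}2^{-k}=\frac{2^{-n}}K\le\epsilon ,
\]
so $|p|\le2\epsilon$ there. Bernstein's inequality \cite{BE} states that a polynomial of degree at most $n$ obeys $|p'(0)|\le(n/R)\max_{[-R,R]}|p|$. With $R=1/(2K)$ it gives $|g'(0)|=|p'(0)|\le4nK\epsilon$. Adding $|f(\sigma)|\le\epsilon$ proves the lemma.
\end{proof}

\subsection{A reference state that dominates its worst test states}

For a state $\sigma$ to dominate all test states, we need $K\ge d$. This is how the dimension enters when one bounds the eigenvalues of $\sigma$ from below. However, to bound the norm of a Hermitian operator it is enough to dominate two of its eigenvectors. The difficulty is that these eigenvectors depend on $\sigma$.

\begin{lemma}\label{lem:fixed}
Let $G_1,\dots,G_m$ be continuous maps from full-rank states to Hermitian operators on $\cC$. For every state $\sigma_0$ and every $0<\lambda\le1$, there are states $\rho_1,\dots,\rho_m$ such that, with
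\begin{equation}\label{eq:sigma}
\sigma=(1-\lambda)\sigma_0+\frac{\lambda}{m+1}\,(\tau+\rho_1+\dots+\rho_m),
\end{equation}
the number $\Tr\rho_jG_j(\sigma)$ is the largest eigenvalue of $G_j(\sigma)$ for each $j$. In particular $\rho_j\le K\sigma$ with $K=(m+1)/\lambda$.
\end{lemma}

\begin{proof}
The $m$-tuples of states form a compact convex set. Each tuple defines a full-rank $\sigma$ through Eq.~\eqref{eq:sigma}. Assign to it the set of tuples $(\rho'_1,\dots,\rho'_m)$ in which $\rho_j'$ maximizes $\Tr\rho_j'G_j(\sigma)$ for each $j$. This set is non-empty and convex, and the assignment has a closed graph because the $G_j$ are continuous. By Kakutani's theorem \cite{Kakutani}, some tuple belongs to the set assigned to it.
\end{proof}

Choosing $G_1=X$ and $G_2=-X$, and applying Lemma \ref{lem:local} to $\rho_1$ and $\rho_2$, already bounds $\|X(\sigma)\|$ independently of $d$. We postpone this step to section \ref{sec:proof}, so that a single $\sigma$ serves for the modular flows as well.

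Lemma \ref{lem:fixed} is similar in spirit to Ekeland's principle \cite{Ekeland}, by which a bounded function has a nearly critical point close to any given point. We use a fixed point instead because we need both ends of the spectrum of $X$, as well as operators that are not gradients.

\section{Bulk reconstruction and a nearby exact code}\label{sec:recon}

\subsection{Reconstruction with the twirled Petz map}

For a full-rank state $\nu$, the twirled Petz map is the channel
\begin{equation}
\cR(\cdot)=\int_{\mathbb R}\frac{(\pi/2)\,dt}{\cosh\pi t+1}\;
\nu^{\frac{1-it}2}\,\cN^\dagger\!\Big(\nu_A^{\frac{-1+it}2}(\cdot)\,\nu_A^{\frac{-1-it}2}\Big)\,\nu^{\frac{1+it}2}.
\end{equation}
Junge et al.\ \cite{Junge} proved that, for every state $\rho$,
\begin{equation}\label{eq:junge}
S(\rho|\nu)-S(\rho_A|\nu_A)\ge-2\log F\big(\rho,\cR(\rho_A)\big),
\end{equation}
where $F(\rho,\omega)=\|\sqrt\rho\sqrt\omega\|_1$. Let $Y:\cH_A\to\cH_E=\cC\otimes\cH_J$ be a Stinespring isometry of $\cR$, and write $\pi(O)=O\otimes1$. Then $\cR^\dagger(O)=Y^\dagger\pi(O)Y$.

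We follow the two-step strategy of \cite{Cotler}, treating first the states that lie in $\cM$ and then general states. In place of the JLMS assumption, we choose $\nu$ by a minimization. A minimax argument was used for a similar purpose in \cite{HP}.

\begin{lemma}\label{lem:petz}
There is a full-rank state $\nu\in\cM$ for which
\begin{equation}\label{eq:intertwine}
\|\pi(O)YV-YVO\|\le20\sqrt\epsilon\,\|O\|\qquad\text{for all }O\in\cM .
\end{equation}
\end{lemma}

Multiplying by $Y^\dagger$ gives part (i) of Theorem \ref{thm:main}.

\begin{proof}
For density operators $\rho,\nu$ that belong to $\cM$, we have $S(\rho_a|\nu_a)=S(\rho|\nu)$. Monotonicity of the relative entropy and Eq.~\eqref{eq:id} then give
\begin{equation}\label{eq:loss}
0\le S(\rho|\nu)-S(\rho_A|\nu_A)=f(\rho)-\Tr\rho X(\nu).
\end{equation}
Take $\nu=(\tau+\nu_*)/2$, where $\nu_*$ minimizes $f(\nu)$ among the states in $\cM$. The derivative of $f(\nu)$ is non-negative when $\nu_*$ moves towards any state $\rho\in\cM$. Therefore
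\[
\Tr\rho X(\nu)\ge\Tr\,\nu_*X(\nu)=2f(\nu)-\Tr\,\tau X(\nu)\ge2f(\nu)-f(\tau)\ge-3\epsilon ,
\]
where we used Eq.~\eqref{eq:loss} for $\tau$. So the loss in Eq.~\eqref{eq:loss} is at most $4\epsilon$ for every state $\rho\in\cM$. If such a state is supported in a projection $P\in\cM$, Eq.~\eqref{eq:junge} gives
\begin{equation}\label{eq:success}
\Tr\rho_A\cR^\dagger(P)\ge F\big(\rho,\cR(\rho_A)\big)^2\ge1-4\epsilon .
\end{equation}

Now let $\rho$ be any code state supported in $P$. Let $\rho'$ be its average under conjugation by the unitaries of $\cM'$, and let $\omega=(\rho+\rho')/2$. Then $\rho'$ lies in $\cM$ and is supported in $P$, and $\rho_a=\rho'_a=\omega_a$. The bulk entropies and the area terms cancel in
\[
\tfrac12S(\rho_A|\omega_A)+\tfrac12S(\rho'_A|\omega_A)=f(\omega)-\tfrac12f(\rho)-\tfrac12f(\rho')\le2\epsilon .
\]
Any two states obey $S(x|y)\ge-2\log\Tr\sqrt x\sqrt y\ge\|\sqrt x-\sqrt y\|_2^2$. By the triangle inequality, it follows that $\|\sqrt{\rho_A}-\sqrt{\rho'_A}\|_2^2\le8\epsilon$. Combining this with Eq.~\eqref{eq:success} for $\rho'$, we find
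\[
\big\|(1-\cR^\dagger(P))^{1/2}\sqrt{\rho_A}\big\|_2\le\sqrt{4\epsilon}+\sqrt{8\epsilon}\le5\sqrt\epsilon .
\]
For pure $\rho$ this says that $\|(1-\pi(P))YVP\|\le5\sqrt\epsilon$. The same holds with $1-P$ in place of $P$. In the decomposition
\[
\pi(P)YV-YVP=\pi(P)YV(1-P)-(1-\pi(P))YVP ,
\]
the two terms have orthogonal ranges and orthogonal supports. The left hand side therefore has norm at most $5\sqrt\epsilon$.

A Hermitian $O\in\cM$ with $\|O\|\le1$ equals $-1+\int_{-1}^1dx\,P_x$, where $P_x\in\cM$ projects onto its eigenvalues above $x$. This gives the bound $10\sqrt\epsilon$ for such $O$. Splitting a general $O$ into its Hermitian and anti-Hermitian parts gives Eq.~\eqref{eq:intertwine}.
\end{proof}

\subsection{An exact code close to the given one}

Applying Lemma \ref{lem:petz} to $\bar A$ gives an isometry $\bar Y:\cH_{\bar A}\to\cH_{\bar E}$ and a representation $\bar\pi$ of $\cM'$. We decompose the two representations as
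\[
\cH_E=\bigoplus_\alpha\cH_{a_\alpha}\otimes\cH_{J_\alpha},\qquad
\cH_{\bar E}=\bigoplus_\alpha\cH_{\bar a_\alpha}\otimes\cH_{\bar J_\alpha}.
\]
The isometry $W=(Y\otimes\bar Y)V$ nearly intertwines both algebras. Averaging, a standard device in the stability theory of representations (see for example \cite{GH}), turns it into an exact code of the form studied by Harlow \cite{Harlow}.

\begin{lemma}\label{lem:exact}
If $40\sqrt\epsilon<1$, there are unit vectors $\chi_\alpha\in\cH_{J_\alpha}\otimes\cH_{\bar J_\alpha}$ such that the isometry defined by
\begin{equation}
W_0\psi=\psi\otimes\chi_\alpha\qquad\text{for }\psi\in\cH_{a_\alpha}\otimes\cH_{\bar a_\alpha}
\end{equation}
satisfies $\|W-W_0\|\le\gamma$, where $\gamma=80\sqrt\epsilon$.
\end{lemma}

\begin{proof}
Integrate with the Haar measures on the unitary groups of $\cM$ and $\cM'$, and set
\[
W_1=\int du\,du'\;\pi(u)\bar\pi(u')\,W\,(uu')^\dagger .
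\]
Eq.~\eqref{eq:intertwine} and its counterpart give $\|W_1-W\|\le40\sqrt\epsilon$. Invariance of the measures gives $\pi(u)W_1=W_1u$ and $\bar\pi(u')W_1=W_1u'$. It follows that $|W_1|=(W_1^\dagger W_1)^{1/2}$ commutes with $\cM$ and $\cM'$. Its spectrum lies in $[1-40\sqrt\epsilon,1]$. So $W_0=W_1|W_1|^{-1}$ is an isometry that intertwines both algebras exactly, and $\|W_0-W_1\|\le40\sqrt\epsilon$.

The projection onto the sector $\alpha$ lies in both algebras. Hence $W_0$ maps this sector into the product of the $\alpha$ summands of $\cH_E$ and $\cH_{\bar E}$. The two algebras together act irreducibly on the sector, so Schur's lemma gives the stated form.
\end{proof}

\section{The equivalence of bulk and boundary modular flows}\label{sec:flow}

\subsection{The flow of dominated states}

In this subsection we assume $40\sqrt\epsilon<1$. Let $\kappa_\alpha$ and $\bar\kappa_\alpha$ be the two reduced states of $\chi_\alpha$. Define $\kappa=\bigoplus_\alpha1\otimes\kappa_\alpha$ on $\cH_E$, and $\bar\kappa$ on $\cH_{\bar E}$ likewise. The Schmidt decomposition of $\chi_\alpha$ shows that $\kappa^{it}W_0=\bar\kappa^{it}W_0$. We set
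\begin{equation}
V_t=(Y\otimes\bar Y)^\dagger\kappa^{it}W_0 ,
\end{equation}
which is a contraction and is the same for $A$ and for $\bar A$.

A code state $\sigma$ has two images on $\cH_E$, one under $W$ and one under $W_0$:
\begin{equation}\label{eq:images}
\tilde\sigma=Y\sigma_AY^\dagger,\qquad\hat\sigma=\bigoplus_\alpha\sigma_{a,\alpha}\otimes\kappa_\alpha .
\end{equation}
Suppose that $\sigma_a$ is invertible. Then
\begin{equation}\label{eq:exactflow}
\hat\sigma^{it}W_0=\kappa^{it}W_0\,\sigma_a^{it}=\bar\kappa^{it}W_0\,\sigma_a^{it}.
\end{equation}
We also have $\tilde\sigma^{it}W=(Y\otimes\bar Y)\sigma_A^{it}V$. In terms of $B_t=(\tilde\sigma^{it}-\hat\sigma^{it})W_0$, the quantity we wish to bound is therefore
\begin{equation}\label{eq:reduce}
\sigma_A^{it}V-V_t\sigma_a^{it}=(Y\otimes\bar Y)^\dagger\big[\tilde\sigma^{it}(W-W_0)+B_t\big].
\end{equation}

\begin{lemma}\label{lem:flow}
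If $\sigma_a$ is invertible and $\rho_a\le K\sigma_a$, then
\begin{equation}
\Tr\rho B_t^\dagger B_t\le8K(1+|t|)^2\gamma^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:images}, $\hat\rho\le K\hat\sigma$. The left hand side is therefore at most $K\|(\tilde\sigma^{it}-\hat\sigma^{it})\sqrt{\hat\sigma}\|_2^2$. For numbers $x,y\ge0$,
\[
|x^{2it}-y^{2it}|\,y\le|x-y|+|x^{1+2it}-y^{1+2it}|\le2(1+|t|)\,|x-y| ,
\]
since the derivative of $x^{1+2it}$ has modulus $\sqrt{1+4t^2}$. Let $\tilde\sigma$ have eigenvectors $e_j$ with eigenvalues $x_j^2$, and let $\hat\sigma$ have eigenvectors $e'_k$ with eigenvalues $y_k^2$. Then
\begin{align*}
\|(\tilde\sigma^{it}-\hat\sigma^{it})\sqrt{\hat\sigma}\|_2^2
&=\sum_{j,k}|\langle e_j|e'_k\rangle|^2\,|x_j^{2it}-y_k^{2it}|^2y_k^2\\
&\le4(1+|t|)^2\,\|\sqrt{\tilde\sigma}-\sqrt{\hat\sigma}\|_2^2 .
\end{align*}
The states $\tilde\sigma$ and $\hat\sigma$ have purifications $W\sqrt\sigma$ and $W_0\sqrt\sigma$, which are at most $\gamma$ apart. The Araki-Yamagami inequality \cite{AY} states that $\||M|-|N|\|_2\le\sqrt2\,\|M-N\|_2$ for any matrices $M,N$. Applied to the coefficient matrices of the two purifications, it gives $\|\sqrt{\tilde\sigma}-\sqrt{\hat\sigma}\|_2^2\le2\gamma^2$.
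\end{proof}

No admixture has been made so far. For any $\sigma$ with invertible $\sigma_a$, including a pure state, Eq.~\eqref{eq:reduce} and Lemma \ref{lem:flow} give
\begin{equation}
\|(\sigma_A^{it}V-V_t\sigma_a^{it})\sqrt\rho\|_2\le4\gamma\sqrt K\,(1+|t|)\qquad\text{if }\rho_a\le K\sigma_a .
\end{equation}

\subsection{Proof of the main theorem}\label{sec:proof}

It remains to prove parts (ii) and (iii). If $40\sqrt\epsilon<1$, define for full-rank $\sigma$ the positive operator
\begin{equation}
Q(\sigma)=\int_{-1}^1ds\,B_s^\dagger B_s .
\end{equation}
It is continuous in $\sigma$, because $\tilde\sigma$ and $\hat\sigma$ have fixed supports. If instead $40\sqrt\epsilon\ge1$, we put $Q=\bar Q=0$ and $V_t=V$. Part (iii) is then trivial, since $\Lambda(t)\ge2$.

We apply Lemma \ref{lem:fixed} to the six maps $X,-X,\bar X,-\bar X,Q,\bar Q$. This fixes $\sigma$, and the largest eigenvalue of each of the six operators is attained on a state $\rho_j\le K\sigma$ with $K=7/\lambda$.

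The condition $\lambda\ge14\epsilon$ ensures that $K\epsilon\le1/2$. Lemma \ref{lem:local}, applied to the states belonging to $X$ and $-X$, gives
\[
\|X(\sigma)\|\le\epsilon+\frac{28\epsilon}\lambda\Big\lceil\log_2\frac{\lambda}{7\epsilon}\Big\rceil\le\eta-\epsilon .
\]
Together with Eq.~\eqref{eq:id} this proves part (ii). The same argument applies to $\bar A$.

For part (iii), Lemma \ref{lem:flow} applied to the state belonging to $Q$ gives
\begin{equation}\label{eq:Q}
\|Q(\sigma)\|\le8K\gamma^2\int_{-1}^1ds\,(1+|s|)^2\le38K\gamma^2 .
\end{equation}
This controls an average over short modular times. To reach each individual time, we use the identity
\begin{equation}\label{eq:cocycle}
B_{r+t}=\tilde\sigma^{ir}B_t+\bar\kappa^{it}B_r\,\sigma_a^{it}.
\end{equation}
It follows from Eq.~\eqref{eq:exactflow}, because $\bar\kappa$ acts on $\cH_{\bar E}$ and so commutes with $\tilde\sigma$ and $\hat\sigma$. For a unit vector $\psi$ it implies
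\[
\|B_t\psi\|\le\|B_{r+t}\psi\|+\|B_r\sigma_a^{it}\psi\| .
\]
If $0\le t\le1$ we integrate this over $r\in[-1,0]$, and if $-1\le t\le0$ over $r\in[0,1]$. In both cases $r$ and $r+t$ stay in $[-1,1]$, and the Cauchy-Schwarz inequality gives
\[
\|B_t\|\le2\|Q(\sigma)\|^{1/2}\qquad\text{for }|t|\le1 .
\]
Eq.~\eqref{eq:cocycle} also shows that $\|B_{r+t}\|\le\|B_r\|+\|B_t\|$. Dividing a general $t$ into at most $1+|t|$ steps, we obtain from Eqs.~\eqref{eq:reduce} and \eqref{eq:Q}
\[
\|\sigma_A^{it}V-V_t\sigma_a^{it}\|\le\gamma+2(1+|t|)\gamma\sqrt{266/\lambda}\le2700\,(1+|t|)\sqrt{\epsilon/\lambda}.
\]
This is Eq.~\eqref{eq:one}. The same bound holds for $\bar A$ with the same $V_t$, so
\[
\|\sigma_A^{it}V\sigma_a^{-it}-\sigma_{\bar A}^{it}V\sigma_{\bar a}^{-it}\|\le2\Lambda(t).
\]
Multiplying by $\sigma_{\bar A}^{-it}$ on the left and by $\sigma_a^{it}$ on the right gives Eq.~\eqref{eq:two}, and completes the proof. \qed

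\subsection{A note on reconstruction by modular flow}

The proposal of \cite{JLMS,FL} is to write a bulk field deep in the wedge as a superposition of modular-flowed operators whose boundary representations are known. Theorem \ref{thm:main} supplies an error bound for this procedure.

Let $O\in\cM$ and $O_A$ have norm at most one, and suppose that $\|O_AV-VO\|\le\delta$. Here $O_A$ may come from part (i) or from the extrapolate dictionary. Conjugating $O_A$ by $\sigma_A^{it}$ is the same as conjugating it by $\sigma_A^{it}\sigma_{\bar A}^{-it}$, and similarly in the bulk. Using Eq.~\eqref{eq:two} at $-t$ and at $t$, we find
\begin{equation}
\|\sigma_A^{it}O_A\sigma_A^{-it}V-V\sigma_a^{it}O\sigma_a^{-it}\|\le\delta+4\Lambda(t).
\end{equation}
Thus a bulk operator $\phi=\int dt\,k(t)\,\sigma_a^{it}O\sigma_a^{-it}$ is represented by $\phi_A=\int dt\,k(t)\,\sigma_A^{it}O_A\sigma_A^{-it}$ with
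\begin{equation}
\|\phi_AV-V\phi\|\le\int dt\,|k(t)|\,\big(\delta+4\Lambda(t)\big).
\end{equation}
Only the first absolute moment of the smearing function and its integral enter, and the bound holds on every code state.

\section{How far the bounds can be improved}\label{sec:sharp}

In both examples below, $\cM$ is the full algebra of the code, so that $\rho_a=\rho$ and $\rho_{\bar a}=1$.

\subsection{The admixture is necessary}

Let $\cH_A=\cC$, let $\cH_{\bar A}=\cC\oplus\mathbb C|\!\perp\rangle$, and for $0<p<1$ take
\[
V\psi=\sqrt{1-p}\;\psi\otimes|\!\perp\rangle+\sqrt p\;|1\rangle\otimes\psi .
\]
Then $\rho_A=(1-p)\rho+pP$, where $P=|1\rangle\langle1|$. Dephasing between the two summands of $\cH_{\bar A}$ shows that $S(\rho_{\bar A})\le h(p)+p\log d$, with $h$ the binary entropy. Subadditivity and the Araki-Lieb inequality give $|S(\rho_A)-S(\rho)|\le S(\rho_{\bar A})$. So the FLM formula holds with $L=\bar L=0$ and $\epsilon=h(p)+p\log d$.

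Take $P$ as the test state, and let $\sigma$ be any full-rank state, with $\sigma_{11}=\langle1|\sigma|1\rangle$. By Jensen's inequality,
\[
\frac d{ds}\langle1|\log(\sigma+sP)|1\rangle=\int_0^\infty dr\,\langle1|(\sigma+sP+r)^{-1}|1\rangle^2\ge\frac1{\sigma_{11}+s}.
\]
Since $P_A=P$ and $\sigma_A\ge(1-p)(\sigma+pP)$, we obtain
\begin{equation}\label{eq:lower}
S(P|\sigma)-S(P_A|\sigma_A)\ge\log\Big(1+\frac p{\sigma_{11}}\Big)+\log(1-p).
\end{equation}

First let $p=1/d$ and $d\to\infty$. Then $\epsilon\to0$, but for $\sigma=\tau$ the right hand side of Eq.~\eqref{eq:lower} tends to $\log2$. The JLMS relation thus fails even for the maximally mixed state. In Theorem \ref{thm:main} we can therefore neither keep $\sigma=\sigma_0$ nor simply take $\sigma_*=\tau$.

Next let $d=2$, $\sigma_0=|2\rangle\langle2|$ and $p\le\lambda\le1/4$. Every $\sigma$ with $\frac12\|\sigma-\sigma_0\|_1\le\lambda$ has $\sigma_{11}\le\lambda$. The right hand side of Eq.~\eqref{eq:lower} is then at least $(\log2-\frac13)\,p/\lambda\ge p/(3\lambda)$. Since $\epsilon$ is of order $p\log(1/p)$, the dependence on $\epsilon/\lambda$ in part (ii) is optimal up to logarithms.

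\subsection{The growth in modular time is optimal}

Let $\cC$ be a qubit with Pauli matrices $\vec s$, let $x$ run over the six unit vectors along the coordinate axes, and let $0<\theta\le1/2$. Define
\[
D_x=\sqrt{\frac{1+\theta\,x\cdot\vec s}6},\qquad V\psi=\sum_x\big(D_x\psi\otimes|x\rangle\big)_A\otimes|x\rangle_{\bar A}.
\]
For a state $\rho$ with Bloch vector $\vec r$, we have $\rho_A=\bigoplus_xD_x\rho D_x$, while $\rho_{\bar A}$ is diagonal with entries $q_x=(1+\theta\,x\cdot\vec r)/6$.

Take $L=\bar L=\log6$. Then $-\bar f(\rho)$ is the relative entropy of $q$ with respect to the uniform distribution. Since $D_x\rho D_x$ and $\sqrt\rho D_x^2\sqrt\rho$ have the same spectrum,
\[
-f(\rho)=S\Big(\bigoplus_x\sqrt\rho\,D_x^2\sqrt\rho\;\Big|\;\bigoplus_x\rho/6\Big).
\]
The inequality $S(\omega|\omega')\le\log\Tr\,\omega^2\omega'^{-1}$ bounds both relative entropies by $\log(1+\theta^2)$, first for full-rank $\rho$ and then by continuity. So the FLM formula holds with $\epsilon=\theta^2$.

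Now let $\sigma$ be any state with $|\vec r|\le1/2$. This includes all the states allowed in Theorem \ref{thm:main} for $\sigma_0=\tau$ and $\lambda\le1/2$. On the component labelled by $x$, the boundary flow $\sigma_A^{it}\sigma_{\bar A}^{-it}$ acts as $\sigma_x^{it}$, where $\sigma_x=D_x\sigma D_x/q_x$. Taking determinants shows that the Bloch vector $\vec r\,'$ of $\sigma_x$ obeys
\[
1-|\vec r\,'|^2=(1-|\vec r|^2)\,\frac{1-\theta^2}{(1+\theta\,x\cdot\vec r)^2}.
\]
Choose $x$ with $x\cdot\vec r\ge|\vec r|/2$. Then $|\vec r\,'|^2-|\vec r|^2\ge\frac3{16}(\theta|\vec r|+\theta^2)$, and hence $|\vec r\,'|\ge|\vec r|+\theta/16$.

Let $\psi$ be an eigenvector of $\sigma$ with eigenvalue $\mu=(1+|\vec r|)/2$. Both eigenvalues $\mu'$ of $\sigma_x$ differ from $\mu$ by at least $\theta/32$, so $\Omega=\log(\mu'/\mu)$ satisfies $|\Omega|\ge\theta/32$. The norm in Eq.~\eqref{eq:two} is at least $\|(\sigma_x^{it}-\mu^{it})D_x\psi\|$, and $\|D_x\psi\|^2\ge1/12$. The average of $|e^{i\Omega t}-1|^2$ over $0\le t\le T$ is $2(1-\sin(\Omega T)/\Omega T)$, which is at least a constant times $\min\{1,\Omega^2T^2\}$. We conclude that, for a numerical constant $c>0$,
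\begin{equation}
\sup_{0\le t\le T}\|\sigma_A^{it}\sigma_{\bar A}^{-it}V-V\sigma_a^{it}\sigma_{\bar a}^{-it}\|\ge c\,\min\{1,T\sqrt\epsilon\}.
\end{equation}
At fixed $\lambda$, both the linear growth in part (iii) and the time scale $\epsilon^{-1/2}$ are therefore optimal, whichever admixture is chosen.

\section{Discussion and Outlook}\label{sec:discussion}

We have derived reconstruction, the equality of relative entropies and the equivalence of modular flows from the FLM formula, with errors that are uniform on the code and independent of its dimension. The violations of the JLMS relation caused by small eigenvalues \cite{KFR} are real, but they can always be removed by a small change of the reference state. One state can also serve for several regions at once. For $m$ pairs of complementary regions, each obeying the FLM formula, the proof goes through with $K=(6m+1)/\lambda$.

The result has a definite scope. We assumed an isometric encoding and a single pair of wedge algebras for which Eq.~\eqref{eq:flm} is small on all mixed states. This excludes codes in which the quantum extremal surface jumps as the state is varied, such as the $\alpha$-bit codes of \cite{HP}. The works \cite{DMR,DMR2} allow approximately isometric encodings and start from an FLM formula in each sector, and we have not treated those situations. We have also not identified $V_t$ with $Ve^{-itL}$. Such an identification requires a flat entanglement spectrum and does not follow from von Neumann entropies, whereas Eq.~\eqref{eq:two} holds without it.

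The admixture $\sigma_*$ is obtained from an existence theorem. It consists of the maximally mixed state and the test states that are most sensitive to the errors of the code, and it would be interesting to find these states in a gravitational model. It also remains open to close the logarithmic gap between part (ii) and Eq.~\eqref{eq:lower}, and to find the optimal dependence on $\lambda$ in part (iii). Finally, since no dimension appears in the bounds, one may hope for a version that applies to infinite-dimensional algebras. This would need a substitute for the compactness used in Lemma \ref{lem:fixed}.

\end{document}
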